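# Gauss sums and the ribbon $G$-categories of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Turaev graded the fusion category of a quantum group at a root of unity by the center $G$, and gave conditions under which it is a modular or a regular $G$-category. We give a short proof of their theorem, including the splitting of the Witten–Reshetikhin–Turaev invariant over $H^1(M;G)$. Regularity is reduced to one quadratic Gauss sum. The resulting condition is necessary and sufficient, and it corrects the original one for $E_7$.

## 0. Introduction

Turaev [Tu2] showed that a modular $G$-category determines a 3-dimensional homotopy quantum field theory with target $K(G,1)$. For abelian $G$, Le and Turaev [LT] singled out a second class of $G$-categories, called regular. When $G$ is finite, the Witten–Reshetikhin–Turaev (WRT) invariant of a regular category decomposes as
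$$\tau(M)=|G|^{-(b_1(M)+1)/2}\sum_{\xi\in H^1(M;G)}\tau(M,\xi).\tag{0.1}$$
Their examples of both kinds come from quantum groups. Let $\mathfrak g$ be a simple complex Lie algebra of rank $\ell$, with weight lattice $X$ and root lattice $Y$, and put $G=X/Y$. Let $\mathcal C$ be the $G$-graded fusion category of $U_\varepsilon(\mathfrak g)$, where $\varepsilon^2$ has order $r$. The remaining notation is fixed in Sect. 3.1.

**Theorem.**

1. *$\mathcal C$ is a premodular $G$-category.*
2. *$\mathcal C$ is a modular $G$-category if $r>h$ is prime to $d|G|$. The same holds if $\mathfrak g=C_\ell$ with $\ell$ odd, $r\equiv2\pmod4$ and $r>2h^\vee$.*
3. *Let $r=d(k+h^\vee)$ with an integer $k\ge1$. Then $\mathcal C$ is regular if and only if $dk(g|g)\in2\mathbb Z$ for all $g\in Y^*$.*
4. *Formula (0.1) holds for these regular categories, and for every regular premodular $G$-category with $G$ finite.*

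This covers Propositions 2.1, 3.2, 3.3, 3.4 and 3.6 of [LT], with one necessary correction. For $E_7$, Proposition 3.6 of the arXiv version asserts regularity for all even $k$. This is false for $k\equiv2\pmod4$, see Remark 3.4. For all other types our condition is the one in [LT]. We also prove its necessity, and we drop the hypothesis on the root $\zeta$ of $\varepsilon$ that defines the braiding.

The proof in [LT] begins by classifying the transparent objects. It uses the modularity of the whole fusion category and the second symmetry principle of [Le1]. It then needs unitarity, Galois conjugation and the criteria of Bruguières [Br]. The approaches of Sawin [Sa1] and of Beliakova, Blanchet and Contreras [BBC] rest on invertible objects. We use none of these tools. Instead we observe that regularity can be read off from the values $\Delta^\pm_\alpha$ of the $\pm1$-framed unknots, and we compute these values directly. One congruence then treats all Lie types at once.

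The techniques have earlier sources. Extending a sum over the alcove to a finite abelian group goes back to Kac and Peterson [KP]. Le [Le2] did this, and completed the square, for the weight and root lattices modulo $rY$. Our proof of part 2 is a variant of his proof of [LT, Proposition 3.3]. Lemma 1.1 is a graded form of a standard identity, cf. [BK, Sect. 3.1] and [Tu2, Sect. 7]. Splittings such as (0.1) go back to [KM, Bl], and we claim no novelty for the use of unknotted surgery components. The condition in part 3 is the level condition of Dijkgraaf and Witten [DW] for the adjoint group; see also [Sa1].

Sect. 1 expresses regularity through the numbers $\Delta_\alpha^\pm$. Sect. 2 proves part 4, and Sect. 3 proves parts 1–3.

## 1. Premodular $G$-categories

In Sects. 1 and 2, $G$ is an abelian group and $K$ is a field of characteristic zero.

### 1.1. Definitions

A *premodular $G$-category* is a semisimple $K$-linear ribbon category $\mathcal C=\coprod_{\alpha\in G}\mathcal C_\alpha$ with simple unit object, subject to the following conditions.

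- There are no non-zero morphisms between different components.
- $\mathcal C_\alpha\otimes\mathcal C_\beta\subset\mathcal C_{\alpha+\beta}$ and $\mathcal C_\alpha^*\subset\mathcal C_{-\alpha}$.
- The simple objects of each $\mathcal C_\alpha$ form, up to isomorphism, a finite non-empty family $\{V_i\}_{i\in I_\alpha}$.

We use the graphical calculus and the elementary consequences of semisimplicity from [Tu1, Chapters I and II.4]. In particular, simple objects have non-zero dimension and the trace pairing on morphisms is non-degenerate.

Write $c$ for the braiding and $\theta$ for the twist. Let $d_i=\dim V_i$ and $\theta_{V_i}=v_i\,\mathrm{id}$, and put
$$\omega_\alpha=\sum_{i\in I_\alpha}d_iV_i,\qquad \Delta_\alpha=\sum_{i\in I_\alpha}d_i^2,\qquad \Delta^\pm_\alpha=\sum_{i\in I_\alpha}v_i^{\pm1}d_i^2 .$$

An object $V$ is *$\mathcal C_0$-transparent* if $c_{Z,V}c_{V,Z}=\mathrm{id}$ for all $Z\in\mathcal C_0$. The category is *regular* if $\Delta_0^+\Delta_0^-\ne0$ and all $\mathcal C_0$-transparent simple objects lie in $\mathcal C_0$. It is *modular* if the matrix $S_{ij}=\operatorname{tr}(c_{V_j,V_i}c_{V_i,V_j})$, $i,j\in I_0$, is invertible.

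### 1.2. A framed meridian

Take a vertical strand colored by $V$. Encircle it by a meridian colored by $\omega_\alpha$, whose framing and linking number with the strand both equal $\pm1$. Let $T^\pm_\alpha(V):V\to V$ be the operator of this tangle.

**Lemma 1.1.** *If $V\in\mathcal C_\beta$, then $T^\pm_\alpha(V)=\Delta^\pm_{\alpha+\beta}\,\theta_V^{\mp1}$.*

*Proof.* Both sides are natural in $V$, so we may assume that $V$ is simple, with twist $v$. Let $n_{ij}$ be the multiplicity of $V_j$ in $V\otimes V_i$. It is also the multiplicity of $V_i$ in $V^*\otimes V_j$. Hence $\sum_{i\in I_\alpha}n_{ij}d_i=d_j\dim V$ for $j\in I_{\alpha+\beta}$. Since $\theta_{V\otimes V_i}=vv_i\,c_{V_i,V}c_{V,V_i}$, we get
$$\operatorname{tr}T^\pm_\alpha(V)=v^{\mp1}\sum_{i\in I_\alpha}d_i\operatorname{tr}\theta^{\pm1}_{V\otimes V_i}
=v^{\mp1}\sum_{i,j}d_in_{ij}v_j^{\pm1}d_j=v^{\mp1}\Delta^\pm_{\alpha+\beta}\dim V .$$
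Divide by $\dim V$. ∎

### 1.3. Regular $G$-categories

Consider the condition
$$\Delta_0^\pm\neq0,\qquad \Delta^\pm_\alpha=0\quad\text{for all }\alpha\ne0.\tag{1.1}$$

**Corollary 1.2.** *If (1.1) holds, then $\mathcal C$ is regular.*

*Proof.* Let $V\in\mathcal C_\beta$ be simple and $\mathcal C_0$-transparent. A meridian colored by $\omega_0$ can be pulled off the strand, so $T_0^+(V)=\Delta_0^+\,\mathrm{id}\ne0$. Lemma 1.1 gives $\Delta_\beta^+\ne0$, whence $\beta=0$. ∎

For quantum groups we shall verify (1.1) directly. The converse below is [LT, Lemma 1.8]. It is needed for the necessity in part 3 and for the general form of part 4. We include the usual sliding argument, cf. [BB, LT].

**Lemma 1.3.** *A regular category satisfies (1.1), and has $\Delta_0\ne0$.*

*Proof.* Fix $\alpha$. A $0$-framed meridian colored by $\omega_\alpha$ acts on a simple object $V$ by a scalar $t(V)$. We claim that $t(V)=0$ unless $V$ is $\mathcal C_0$-transparent.

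Draw the meridian in a plane pierced by the $V$-strand. Let a strand colored by $Z\in\mathcal C_0$ run in this plane along one half of the meridian. For $i,j\in I_\alpha$, choose bases $f_a$ of $\operatorname{Hom}(V_j,V_i\otimes Z)$ and $g_a$ of $\operatorname{Hom}(V_i\otimes Z,V_j)$ that are dual under the trace. Insert
$$\mathrm{id}_{V_i\otimes Z}=\sum_{j,a}d_jf_ag_a .$$
This produces a sum, with weights $d_id_j$, of graphs in which the two halves of the meridian have colors $V_i$ and $V_j$ and the $Z$-strand ends on two coupons. The weights are symmetric in $i,j$, and bending the $Z$-legs of the coupons takes dual bases to dual bases. So the same sum results when the $Z$-strand runs along the other half. The two routes pass on opposite sides of the $V$-strand. Thus $t(V)c_{V,Z}=t(V)c_{Z,V}^{-1}$, which proves the claim.

Now take the Hopf link with linking number $-1$, framings $0,-1$ and colors $\omega_\alpha,\omega_{-\alpha}$. Evaluate it by applying Lemma 1.1 to the second component, and again by regarding the first as a meridian:
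$$\Delta_0^-\Delta_\alpha^+=\sum_{j\in I_{-\alpha}}v_j^{-1}d_j^2\,t(V_j).$$
For $\alpha\ne0$ all $t(V_j)$ vanish by regularity, so $\Delta_\alpha^+=0$. The mirror image gives $\Delta_\alpha^-=0$. For $\alpha=0$ each $t(V_j)$ equals $0$ or $\Delta_0$, so $\Delta_0\neq0$. ∎

## 2. Invariants of 3-manifolds

### 2.1. The invariants

Let $G$ be finite and $\mathcal C$ regular, so that (1.1) holds. Enlarging $K$ if necessary, fix $\mathcal D=\Delta_0^{1/2}$ and $|G|^{1/2}$.

Let a closed connected oriented 3-manifold $M$ be given by surgery on a framed oriented link $L=L_1\cup\dots\cup L_m$. Let $(l_{np})$ be the linking matrix, with $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Evaluation on meridians identifies $H^1(M;G)$ with the set of $\xi=(\alpha_1,\dots,\alpha_m)\in G^m$ such that
$$\sum_p l_{np}\alpha_p=0\qquad(n=1,\dots,m).\tag{2.1}$$
Put $\omega=\sum_\alpha\omega_\alpha$ and $\kappa=(\Delta_0^+)^{-\sigma_+}(\Delta_0^-)^{-\sigma_-}$. The refined invariant and the WRT invariant are
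$$\tau(M,\xi)=\mathcal D^{-b_1(M)-1}\kappa\,\langle L(\omega_{\alpha_1},\dots,\omega_{\alpha_m})\rangle,$$
$$\tau(M)=(|G|^{1/2}\mathcal D)^{-b_1(M)-1}\kappa\,\langle L(\omega,\dots,\omega)\rangle .$$
The same $\kappa$ occurs in both because $\sum_\alpha\Delta_\alpha^\pm=\Delta_0^\pm$.

Suppose that $L_n$ is unknotted with framing $\pm1$. Reversing its orientation and replacing $\alpha_n$ by $-\alpha_n$ changes nothing, since $\omega_\alpha^*=\omega_{-\alpha}$. Expand the colors of the other components into simple objects. The strands piercing a spanning disk of $L_n$ then carry an object $V$ of degree $\beta=\pm\sum_{p\ne n}l_{np}\alpha_p$, and $L_n$ contributes the operator $T^\pm_{\alpha_n}(V)$. By Lemma 1.1,
$$T^\pm_{\alpha_n}(V)=\Delta^\pm_\gamma\,\theta_V^{\mp1},\qquad \gamma=\pm\sum_pl_{np}\alpha_p.\tag{2.2}$$

When $\gamma=0$, formula (2.2) says that $\tau(M,\xi)$ is preserved by the Fenn–Rourke move that deletes $L_n$. Summed over $\alpha_n$, it says the same of $\tau(M)$. By the theorem of Kirby and Fenn–Rourke [FR], both are therefore topological invariants, as in [Tu2, Theorem 7.3].

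### 2.2. The splitting formula

**Proposition 2.1.** *Formula (0.1) holds.*

*Proof.* By Lickorish's theorem ([Li], [Ro, Sect. 9I]), $M$ has a surgery presentation in which every component is unknotted and has framing $\pm1$. Choose such an $L$ and expand
$$\langle L(\omega,\dots,\omega)\rangle=\sum_{(\alpha_1,\dots,\alpha_m)\in G^m}\langle L(\omega_{\alpha_1},\dots,\omega_{\alpha_m})\rangle .$$
A term that violates the $n$-th equation of (2.1) vanishes by (2.2) and (1.1). The remaining terms are indexed by $H^1(M;G)$. Comparing the normalizations gives (0.1). ∎

## 3. Premodular $G$-categories derived from quantum groups

### 3.1. The fusion category

Let $W$ be the Weyl group, $\rho$ the half-sum of the positive roots, and $h,h^\vee$ the Coxeter and dual Coxeter numbers. Normalize the invariant form so that short roots have square length $2$ and long roots have square length $2d$, where $d\in\{1,2,3\}$. Let $\eta_1$ be the highest short root and $\eta_2$ the highest root. Then $(\rho|\eta_1)=h-1$ and $(\rho|\eta_2)=d(h^\vee-1)$.

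A star on a lattice denotes its dual, so $X^*$ is spanned by the coroots $2\eta/(\eta|\eta)$. The lattice $Y$ is even, and
$$Y\subset X^*,\qquad dX^*\subset Y,\qquad dY^*\subset X.$$

Let $D$ be the least positive integer with $D(X|X)\subset\mathbb Z$. Fix any $\zeta$ with $\zeta^D=\varepsilon$, and read $\varepsilon^t$ as $\zeta^{Dt}$. As in [LT], the order $r$ of $\varepsilon^2$ is assumed to fall under one of two cases, which agree when $d=1$.

- *Case 1:* $r$ is prime to $d$ and $r>h$. Put $N=rY$.
- *Case 2:* $d$ divides $r$ and $r>dh^\vee$. Put $N=rX^*$.

In Case $j$, the alcove $A$ is the part of the open dominant chamber where $(x|\eta_j)<r$. For $x,y\in X$ put
$$s(x,y)=\sum_{w\in W}\operatorname{sgn}(w)\,\varepsilon^{2(wx|y)},\qquad \psi=s(\rho,\rho).$$

We use the following standard facts; see [AP], [BK, Sect. 3.3], [Sa2] and [Le2, Sect. 1.2].

**(A)** The reflections in the walls of $A$ generate $W_\varepsilon=W\ltimes N$. Each point is either fixed by a reflection in $W_\varepsilon$, or is the image of a unique point of $A$ under a unique element of $W_\varepsilon$.

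**(B)** The tilting $U_\varepsilon(\mathfrak g)$-modules, modulo negligible morphisms, form a semisimple ribbon category. Its simple objects are the Weyl modules $\Lambda_\lambda$ with $\lambda\in X$ and $\lambda+\rho\in A$. The weights of $\Lambda_\lambda$ lie in $\lambda+Y$.

**(C)** One has $\psi\ne0$ and
$$v_\lambda=\varepsilon^{(\lambda+\rho|\lambda+\rho)-(\rho|\rho)},\qquad \dim\Lambda_\lambda=\frac{s(\lambda+\rho,\rho)}{\psi},\qquad S_{\lambda\mu}=\frac{s(\lambda+\rho,\mu+\rho)}{\psi}.$$

In both cases $N\subset Y$ and $(N|X)\subset r\mathbb Z$. Moreover $(n|n)\in2r\mathbb Z$ for $n\in N$, as one sees on the generators, which are $r$ times the roots or the coroots. Thus $\varepsilon^{(x|x)}$ is a $W_\varepsilon$-invariant function on $X$. The function $s$ is anti-invariant under $W_\varepsilon$ in each variable, so it vanishes when either argument is fixed by a reflection. Every coset of $Y$ in $X$ is $W_\varepsilon$-stable.

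Both modularity and regularity will be decided by the lattice
$$R=Y\cap rY^*=\{z\in Y:\ \varepsilon^{2(z|y)}=1\text{ for all }y\in Y\},$$
which contains $N$.

### 3.2. The grading

For $\alpha\in G=X/Y$, let $I_\alpha$ be the set of weights $\lambda\in\alpha$ with $\lambda+\rho\in A$. Let $\mathcal C_\alpha$ consist of the non-zero direct sums of the $\Lambda_\lambda$ with $\lambda\in I_\alpha$, and let $\mathcal C=\coprod_\alpha\mathcal C_\alpha$.

**Proposition 3.1.** *$\mathcal C$ is a premodular $G$-category.*

*Proof.* The weights of the module $\Lambda_\lambda\otimes\Lambda_\mu$ lie in $\lambda+\mu+Y$, and those of $\Lambda_\lambda^*$ lie in $-\lambda+Y$. In particular this holds for the highest weights of their summands. Each $I_\alpha$ is finite. It is non-empty because the class $\alpha$ contains a weight $\lambda$ that is zero or minuscule. For this weight $(\lambda+\rho|\eta_1)\le h$ and $(\lambda+\rho|\eta_2)\le dh^\vee$. ∎

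### 3.3. Modular $G$-categories

**Proposition 3.2.** *If $R=N$, then $\mathcal C$ is a modular $G$-category. This equality holds in both situations of part 2 of the Theorem.*

*Proof.* Suppose that $\sum_{\lambda\in I_0}a_\lambda S_{\lambda\mu}=0$ for all $\mu\in I_0$. By (A), (C) and anti-invariance, $\sum_\lambda a_\lambda s(\lambda+\rho,\rho+z)=0$ for all $z\in Y$. That is,
$$\sum_{\lambda\in I_0,\ w\in W}a_\lambda\operatorname{sgn}(w)\,\varepsilon^{2(w(\lambda+\rho)|\rho)}\cdot\varepsilon^{2(w(\lambda+\rho)|z)}=0\qquad(z\in Y).$$
The points $w(\lambda+\rho)$ lie in $\rho+Y$, and by (A) they are distinct modulo $N=R$. Hence the characters $z\mapsto\varepsilon^{2(w(\lambda+\rho)|z)}$ of $Y$ are distinct. Distinct characters are linearly independent, so all $a_\lambda$ vanish.

Suppose that $r$ is prime to $d|G|$. Since $d|G|$ annihilates $Y^*/Y$, multiplication by $r$ is injective on this group. Thus $R=rY=N$.

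For $C_\ell$, in orthonormal coordinates $X=X^*=\mathbb Z^\ell$, and $Y$ consists of the integer vectors with even coordinate sum. Also $Y^*=\mathbb Z^\ell\cup(\frac12+\mathbb Z)^\ell$. Let $\ell$ be odd and $r\equiv2\pmod4$. For $g\in(\frac12+\mathbb Z)^\ell$, the vector $rg$ has an odd number of coordinates, all of them odd, so $rg\notin Y$. Thus $R=r\mathbb Z^\ell=N$. ∎

### 3.4. Regularity of $\mathcal C$

**Proposition 3.3.** *In Case 2, write $r=d(k+h^\vee)$. Then $\mathcal C$ is regular if and only if*
$$dk(g|g)\in2\mathbb Z\quad\text{for all }g\in Y^*.\tag{$*$}$$

The proof is in Sect. 3.6. To make $(*)$ explicit, note that adding a coroot to $g$ changes $d(g|g)$ by an even integer. So it suffices to test the minuscule coweights, which represent the non-zero classes of $Y^*/X^*$. In type $A$ one generator of this cyclic group is enough. Table 1 gives the result. For $E_8,F_4,G_2$ there is no condition.

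| | $A_\ell$ | $B_\ell$ | $C_\ell$ | $D_\ell$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $d(g\vert g)$ | $\frac{\ell}{\ell+1}$ | $1$ | $\frac\ell2$ | $1,\ \frac\ell4$ | $\frac43$ | $\frac32$ |
| $(*)$ | $2(\ell+1)\mid k\ell$ | $2\mid k$ | $4\mid k\ell$ | $2\mid k,\ 8\mid k\ell$ | $3\mid k$ | $4\mid k$ |

*Table 1.*

**Remark 3.4.** Only the last column differs from [LT, Proposition 3.6], where the condition is $2\mid k$. The failure at $k=2$ can be seen directly. Take $\varepsilon=e^{\pi i/20}$. In Bourbaki's numbering of the fundamental weights, $I_0=\{0,\lambda_1,\lambda_6,2\lambda_7\}$. The dimensions are $1,\phi,\phi,1$, where $\phi$ is the golden ratio. The twists are $1$, $\varepsilon^{36}$, $\varepsilon^{56}=-\varepsilon^{36}$ and $\varepsilon^{60}=-1$. Hence $\Delta_0^\pm=0$, and $\mathcal C$ is not regular.

### 3.5. The Gauss sums

For $\lambda\in X$ and $z\in R$ put
$$\chi_\lambda(z)=\varepsilon^{(z|z+2\rho+2\lambda)}.$$
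Since $(R|R)\subset r\mathbb Z$, this is a character of $R$. It is trivial on $N$.

**Lemma 3.5.** *Let $\alpha=\lambda+Y$. Each of $\Delta^+_\alpha$ and $\Delta_\alpha^-$ is non-zero if and only if $\chi_\lambda$ is trivial.*

*Proof.* Let $P=(\rho+\lambda+Y)/N$ and $\gamma^\pm=\sum_{x\in P}\varepsilon^{\pm(x|x)}$. The function $\varepsilon^{\pm(x|x)}s(x,\rho)^2$ is $W_\varepsilon$-invariant and vanishes at points fixed by reflections. So (A) and (C) give
$$|W|\,\psi^2\varepsilon^{\pm(\rho|\rho)}\Delta_\alpha^\pm=\sum_{x\in P}\varepsilon^{\pm(x|x)}s(x,\rho)^2=\sum_{u,w\in W}\operatorname{sgn}(uw)\sum_{x\in P}\varepsilon^{\pm(x|x)+2(x|u\rho+w\rho)} .$$
The vector $z=u\rho+w\rho$ lies in $Y$, so translation by $\pm z$ permutes $P$. Completing the square shows that the inner sum is $\varepsilon^{\mp(z|z)}\gamma^\pm$. Since $(z|z)=2(\rho|\rho)+2(u\rho|w\rho)$, we obtain
$$\Delta^\pm_\alpha=\varepsilon^{\mp3(\rho|\rho)}\,\frac{s(\rho,\mp\rho)}{\psi^2}\;\gamma^\pm .$$
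The factor before $\gamma^\pm$ is non-zero, because $s(\rho,\mp\rho)$ is $\bar\psi$ or $\psi$. Finally, $\gamma^-=\overline{\gamma^+}$, and
$$\gamma^+\gamma^-=\sum_{z\in Y/N}\sum_{x\in P}\varepsilon^{(x+z|x+z)-(x|x)}
=\sum_{z\in Y/N}\varepsilon^{(z|z+2\rho+2\lambda)}\sum_{y\in Y/N}\varepsilon^{2(y|z)}
=|Y/N|\sum_{z\in R/N}\chi_\lambda(z).$$
The last sum is non-zero exactly when $\chi_\lambda$ is trivial. ∎

### 3.6. Proof of Proposition 3.3

The classical formula for the Killing form reads, in our normalization,
$$dh^\vee g=\sum_{\eta>0}(g|\eta)\,\eta,\tag{3.1}$$
where $\eta$ runs over the positive roots. For $g\in Y^*$ the numbers $(g|\eta)$ are integers. Therefore
$$r(g|g)+2(g|\rho)=dk(g|g)+\sum_{\eta>0}(g|\eta)\big((g|\eta)+1\big)\equiv dk(g|g)\pmod{2\mathbb Z}.$$
If $rg\in Y$, then $(rg|rg+2\rho)$ is an even integer, equal to $r$ times the left-hand side. Since $\varepsilon^2$ has order $r$, we conclude that
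$$\text{for } rg\in R,\qquad \chi_0(rg)=1\iff dk(g|g)\in2\mathbb Z.\tag{3.2}$$

Assume $(*)$. Polarization gives $dk(g|g')\in\mathbb Z$ for all $g,g'\in Y^*$, so $dkY^*\subset Y$. By (3.1), also $dh^\vee Y^*\subset Y$. Hence $R=rY^*$. Now (3.2) gives
$$\chi_\lambda(rg)=\varepsilon^{2r(g|\lambda)}\qquad(g\in Y^*).$$
This character is trivial exactly when $(g|\lambda)\in\mathbb Z$ for all $g\in Y^*$, that is, when $\lambda\in Y$. By Lemma 3.5 condition (1.1) holds, and by Corollary 1.2 the category is regular.

Conversely, let $\mathcal C$ be regular. By Lemmas 1.3 and 3.5, $\chi_\lambda$ is trivial exactly for $\lambda\in Y$. Let $g\in Y^*$. Then $rg\in X$, and $\chi_{rg}=\chi_0$ is trivial. Thus $rg\in Y$, so $rg\in R$ and $\chi_0(rg)=1$. By (3.2), $dk(g|g)$ is even. ∎

Propositions 3.1, 3.2, 3.3 and 2.1 are the four parts of the Theorem.
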